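\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\newcommand{\gauss}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cU}{\mathcal{U}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\GF}{GF}
\DeclareMathOperator{\STS}{STS}
\DeclareMathOperator{\ld}{ld}
\DeclareMathOperator{\core}{core}

\begin{document}

\title[Subspace designs with prescribed automorphisms]{Cyclic $q$-Steiner systems and subspace designs with prescribed automorphisms exist in large dimension}
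\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For two large classes of groups, we prove that in high dimension an integer solution of the Kramer--Mesner equations already forces a subspace design invariant under the group. Consequently, cyclic $2$-$(v,k,1)_q$ designs exist for all large admissible $v$, and for every strength $t$ and all large admissible primes $v$ there are $t$-$(v,k,\lambda)_q$ designs invariant under the normalizer of a Singer cycle. Moreover, the restrictions of Kiermaier, Kurz and Wassermann on automorphisms of order $3$ of binary $q$-Steiner triple systems are sharp whenever the dimension and the codimension of the fixed space grow linearly with $v$.
\end{abstract}

\maketitle

\section{Introduction}

A $t$-$(v,k,\lambda)_q$ \emph{design} is a set of $k$-subspaces of $\GF(q)^v$, called blocks, such that every $t$-subspace lies in exactly $\lambda$ blocks. For $\lambda=1$ it is a \emph{$q$-Steiner system}, and a $2$-$(v,3,1)_q$ design is denoted by $\STS_q(v)$. Most explicit subspace designs have been found by prescribing a group of automorphisms and solving the equations of Kramer and Mesner \cite{KM,BKL}. The usual choice is a Singer cycle or its normalizer. A design invariant under a Singer cycle is called \emph{cyclic}.

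It is therefore a basic question which groups can act on a $q$-Steiner system. Almost all known answers are negative.
\begin{enumerate}
\item[(a)] An $\STS_2(7)$, the binary $q$-analog of the Fano plane, has at most two automorphisms \cite{BKN,KKW}. The preprint \cite{BILR} announces the exclusion of the involution as well.
\item[(b)] There is no cyclic $\STS_2(9)$ \cite{BGMNW}. Singer cycles or their normalizers have been ruled out for several other small parameters in \cite{BEOVW}.
\item[(c)] An element of order $3$ of $\GL(v,2)$ is determined up to conjugacy by the dimension $f$ of its fixed space, where $v-f$ is even. It is then said to be of type $A_{v,f}$. Kiermaier, Kurz and Wassermann \cite[Section~3]{KKW} showed that an automorphism of this type of an $\STS_2(v)$ with $v\ge7$ satisfies
\begin{equation}\label{eq:kkw}
f\not\equiv2\pmod3,\qquad\text{and}\qquad f\equiv v\pmod 3\ \text{ or }\ f\le(v-3)/2.
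\end{equation}
\end{enumerate}
On the positive side, there are infinite families of cyclic $2$-$(v,3,7)_2$ designs \cite{Thomas,BN}; see \cite{BNW} for the connection with difference families. To our knowledge, the only nontrivial cyclic $q$-Steiner systems with $t\ge2$ in the literature are the $\STS_2(13)$ found by computer in \cite{BEOVW}. Keevash, Sah and Sawhney \cite{KSS} proved that subspace designs exist for all large admissible $v$, but their theorem gives no automorphisms.

In this article we prove an existence theorem with a prescribed group. Its general form is Theorem~\ref{thm:km} in Section~\ref{sec:prelim}. It reduces the existence of an invariant design to the solvability of a linear system over the integers. The proof occupies Sections~\ref{sec:random} to~\ref{sec:absorber}. It follows the absorption scheme of Delcourt and Postle \cite{DP} and Keevash \cite{Keevash}. Local decoding, subspace exchanges and the greedy choice of lattice generators are taken from \cite{KSS,Keevash}. In those papers the greedy generators are completed with the help of random copies under the full linear or symmetric group, and such copies are not compatible with a Singer cycle. Section~\ref{sec:generators}, which contains the main new argument, avoids them. It shows by a differencing identity that repeating the greedy choice makes the rank of the missing part decrease geometrically.

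In Sections~\ref{sec:singer} and~\ref{sec:o3} we solve the linear systems and obtain the following results.

\begin{theorem}\label{thm:singer}
Fix a prime power $q$ and integers $2\le t<k$ and $\lambda\ge1$. The following holds for all sufficiently large $v$ such that $t$-$(v,k,\lambda)_q$ is admissible.
\begin{enumerate}
\item[(a)] If $t=2$ and $\lambda=1$, there is a cyclic $2$-$(v,k,1)_q$ design.
\item[(b)] If $v$ is coprime to $k(k-1)\cdots(k-t+1)$, there is a cyclic $t$-$(v,k,\lambda)_q$ design.
\item[(c)] If $v$ is prime, there is a $t$-$(v,k,\lambda)_q$ design whose stabilizer in $\PGL(v,q)$ is the normalizer of a Singer cycle, of order $v(q^v-1)/(q-1)$.
\end{enumerate}
\end{theorem}

In particular, point-transitive $q$-Steiner systems exist for every $q$ and every strength $t$ (Corollary~\ref{cor:allt}).

\begin{theorem}\label{thm:o3}
Fix $\varepsilon>0$. Let $v\equiv1,3\pmod 6$ be sufficiently large, and let $f$ be odd with $\varepsilon v\le f\le(1-\varepsilon)v$. There is an $\STS_2(v)$ with an automorphism of type $A_{v,f}$ if and only if \eqref{eq:kkw} holds.
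\end{theorem}

The thresholds for $v$ are not made explicit. The method does not decide the existence of the $q$-analog of the Fano plane, which remains open \cite{Kurz}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $q$, $2\le t<k$, $\lambda$ and $0<\varepsilon\le1/2$ are fixed, and $V$ is a vector space over $\GF(q)$ of large dimension $v$. We write $\gauss{a}{b}$ for the Gaussian binomial coefficient and put
\[
[a]=\gauss a1,\qquad n=q^v,\qquad r=\gauss kt .
\]
Constants in $O(\cdot)$ depend only on the fixed parameters, and $\tO(x)$ means $O(v^{O(1)}x)$. In Sections~\ref{sec:prelim} to~\ref{sec:absorber}, all auxiliary vector spaces have dimension $O(1)$.

\subsection{Designs and inclusion matrices}
The parameters $t$-$(v,k,\lambda)_q$ are \emph{admissible} if $\gauss{k-i}{t-i}$ divides $\lambda\gauss{v-i}{t-i}$ for $0\le i\le t$. This is necessary for the existence of a design. For a $k$-space $E$, let $\delta E$ be the formal sum of its $t$-subspaces, and extend $\delta$ linearly. We use three known facts.
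\begin{enumerate}
\item[(F1)] In a space $U$ of dimension $k+t$, the matrix of $\delta$ is square and nonsingular over $\mathbb{Q}$ \cite{Kantor72}. Let $\Delta$ be the absolute value of its determinant. Then for each $t$-subspace $T\le U$, the vector $\Delta T$ is a signed sum of $O(1)$ vectors $\delta E$ with $E\le U$.
\item[(F2)] If the parameters are admissible, then $\lambda$ times the sum of all $t$-subspaces of $V$ is an integer combination of vectors $\delta E$ \cite{RCS}. For large $v$ this also follows from \cite[Theorem~1.4]{KSS}.
\item[(F3)] Let $\ell$ be a prime not dividing $q$. Over $\GF(\ell)$, the cokernel of $\delta$ on $V$ has dimension $\sum\bigl(\gauss vi-\gauss v{i-1}\bigr)$, where the sum is over those $i\in\{0,\dots,t\}$ with $\ell\mid\gauss{k-i}{t-i}$ \cite{FY}. This also holds for $t=1$.
\end{enumerate}

\subsection{Group actions}
Identify $V$ with $\GF(q^v)$. The maps $x\mapsto cx$ with $c\ne0$ induce the \emph{Singer group} $C_v\le\PGL(V)$, which is regular on the $[v]$ points. Its normalizer $N_v$ consists of the maps $x\mapsto cx^{q^j}$ and has order $v[v]$.

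\begin{definition}
A group $G\le\PGL(V)$ is \emph{$\varepsilon$-tame} if
\begin{enumerate}
\item[(S)] $G\le N_v$, or
\item[(E)] $\#G\le v$, and no element $g\neq1$ of $G$ has an eigenspace of dimension greater than $(1-\varepsilon)v$.
\end{enumerate}
\end{definition}

From now on $G$ is $\varepsilon$-tame. Its point stabilizers have order at most $v$. Hence
\begin{equation}\label{eq:stab}
\#\{g\in G: S\le U^g\}=O(v)\qquad\text{whenever } S\neq0\text{ and }\dim U=O(1).
\end{equation}

\subsection{The method of Kramer and Mesner}
Let $\Omega$ be the set of $G$-orbits on the $t$-subspaces of $V$, and fix a representative $T_\omega$ of each $\omega\in\Omega$. An orbit is \emph{regular} if it has length $\#G$. For $Z\subseteq\Omega$ we say that $T$ \emph{lies in} $Z$ if $T^G\in Z$, and we write $\one_Z\in\Z^\Omega$ for the characteristic vector. For a $k$-subspace $E$ put
\[
\partial E=\sum_{T\le E,\ \dim T=t}T^G\in\Z^\Omega,
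\]
and let $\Lambda$ be the group generated by all $\partial E$. By (F1), $\Delta\Z^\Omega\le\Lambda$. If $E^G$ and the orbits in $\Omega$ are regular, then $\partial E$ is the column of $E^G$ in the Kramer--Mesner matrix.

For a list $\cU$ of subspaces, repetitions allowed, the \emph{load} at a subspace $S$ is
\[
\ld_\cU(S)=\#\{(U,g)\in\cU\times G: S\le U^g\}.
\]
A list of subspaces of dimension at least $t$ is \emph{$\theta$-bounded} if its load at every $(t-1)$-subspace is at most $\theta n$. An $i$-subspace lies in at most $n^{t-1-i}$ subspaces of dimension $t-1$, so this implies
\begin{equation}\label{eq:load}
\ld_\cU(S)\le\theta n^{t-\dim S}\qquad(0\le\dim S<t).
\end{equation}
For a set of orbits, these notions refer to the list of representatives. By \eqref{eq:stab}, a single orbit is $O(v/n)$-bounded.

\begin{theorem}\label{thm:km}
Let $v$ be sufficiently large and $G$ be $\varepsilon$-tame. Let $\Omega'\subseteq\Omega$ be a set of regular orbits such that $\Omega\setminus\Omega'$ is $n^{-\varepsilon}$-bounded. If $\lambda\one_{\Omega'}\in\Lambda$, then there is a $G$-invariant set of $k$-subspaces that covers every $t$-subspace lying in $\Omega'$ exactly $\lambda$ times, and covers no other $t$-subspace.
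\end{theorem}

Fix such a set $\Omega'$. A \emph{tile} is an orbit $E^G$ such that the $t$-subspaces of $E$ belong to $r$ distinct orbits in $\Omega'$. We say that the tile \emph{covers} these orbits. For each $T$ in one of them there is exactly one $g$ with $T\le E^g$. So we have to find distinct tiles that cover each $\omega\in\Omega'$ exactly $\lambda$ times. A subset of $\Omega'$ is \emph{tileable} if it is a disjoint union of $r$-sets covered by tiles.

\section{Random constructions}\label{sec:random}

\subsection{Extensions}
Let $R\le V$, and let $R'$ be an abstract vector space containing $R$. An \emph{extension} is a linear map $\iota\colon R'\to V$ that is the identity on $R$. Random extensions are uniformly distributed. A subspace of $R'$ is \emph{new} if it is not contained in $R$. An extension is \emph{proper} if it is injective and no new $t$-subspace is mapped into the same orbit as another $t$-subspace of $R'$.

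\begin{lemma}\label{lem:ext}
Let $\iota$ be a random extension.
\begin{enumerate}
\item[(a)] It is proper with probability $1-\tO(n^{-\varepsilon})$.
\item[(b)] If $Z\subseteq\Omega$ is $\theta$-bounded, the probability that some new $t$-subspace is mapped to a $t$-subspace lying in $Z$ is $O(\theta)$.
\item[(c)] For $U\le R'$ and $S\le V$, the expected load of $\iota U$ at $S$ is
\[
O\Bigl(\sum_{S'\le S}\ld_{U\cap R}(S')\,n^{\dim S'-\dim S}\Bigr).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Vectors that are linearly independent modulo $R$ have independent uniform images.

(a) The map is injective with probability $1-O(1/n)$. Let $T\neq T'$ be $t$-subspaces of $R'$, at least one of them new. We bound the probability that $\iota$ is injective and $\iota T'=(\iota T)^g$ for some $g\in G$.

In case (E) we may assume that $T$ is new. Fix $a\in T\setminus R$, a vector $a'\in T'$ and a matrix representing some $g\ne1$. If $a'\notin R+\langle a\rangle$, then $\iota(a)g=\iota(a')$ has probability $1/n$. Otherwise $a'=ca+b$ with $b\in R$, and $\iota(a)(g-c)=b$ has probability at most $n^{-\varepsilon}$. Now sum over $a'$ and $g$.

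In case (S), exchanging $T$ and $T'$ if necessary, we may assume that $g$ is $x\mapsto cx^{q^j}$ with $0\le j\le v/2$. Fix $j$ and the isomorphism $a\mapsto a'$ from $T$ to $T'$ induced by $g$. There are $O(v)$ possibilities. Let $z_1,z_2,\dots\in\GF(q^v)$ be the images of a basis of a complement of $R$. Then $\iota(a)$ is a polynomial $P_a$ of degree at most $1$ in the $z_i$ whose nonconstant coefficients lie in $\GF(q)$. The event implies
\begin{equation}\label{eq:poly}
P_a^{q^j}P_{b'}=P_b^{q^j}P_{a'}\qquad(a,b\in T).
\end{equation}
Suppose that all these equations are polynomial identities. Choose $a$ such that $a\notin R$ or $a'\notin R$, and let $b$ be independent of $a$. If $\langle a,b\rangle$ is new, then $P_a$ and $P_b$ are not proportional, because the factor would have to lie in $\GF(q)$. So the reduced fraction $P_a/P_b$ has degree $1$ if $\langle a,b\rangle$ is new, and degree $0$ otherwise. The same holds for $a',b'$. Comparing degrees in $(P_a/P_b)^{q^j}=P_{a'}/P_{b'}$ gives $j=0$ and $(P_{a'},P_{b'})=\mu(P_a,P_b)$ for a constant $\mu$. Again $\mu\in\GF(q)$. As $b$ was arbitrary, $T'=T$, a contradiction. Hence one of the equations \eqref{eq:poly} is nontrivial. By the Schwartz--Zippel lemma it holds with probability at most $(q^j+1)/n=O(n^{-1/2})$.

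(b) Let $T$ be new, and let $H$ be a hyperplane of $T$ containing $T\cap R$. Condition on the restriction of $\iota$ to $R+H$. We may assume $\dim\iota H=t-1$. At most $\theta n$ subspaces lying in $Z$ contain $\iota H$, and the image of a vector of $T\setminus H$ is still uniform.

(c) Put $S'=S\cap U\cap R$ and $j=\dim S-\dim S'$. If $S\le\iota U$, then a fixed basis of a complement of $S'$ in $S$ has $j$ preimages in $U$. These are independent modulo $R$, since $\iota$ is the identity on $R$. So $S\le\iota U$ has probability $O(n^{-j})$. Apply this to all images of $S$ under $G$ and sum.
\end{proof}

A \emph{task} consists of spaces $R\le R'$ as above, a set $\cE$ of subspaces of $R'$ of dimension at least $t$, a set of \emph{allowed} extensions, and one or two \emph{roots}. The roots are subspaces of $R$ of dimension at least $t$ such that for each $U\in\cE$ the space $U\cap R$ is contained in a root. Unless stated otherwise, all extensions are allowed and the only root is $R$.

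\begin{lemma}\label{lem:greedy}
Fix $c>0$, and let $\theta\ge n^{-\varepsilon}$ and $0<\rho\le1$ satisfy $\theta/\rho^2\le n^{-c}$. Consider a list of tasks, in each of which a random extension is allowed with probability at least $\rho$. Assume that the list of all roots and the set $Z\subseteq\Omega$ are $\theta$-bounded. Then we can choose an allowed proper extension for each task such that
\begin{enumerate}
\item[(i)] the new $t$-subspaces of the members of the sets $\cE$, taken over all tasks, are mapped into pairwise distinct orbits outside $Z$;
\item[(ii)] the list of all images $\iota U$ with $U\in\cE$ is $O(\theta/\rho)$-bounded.
\end{enumerate}
\end{lemma}

\begin{proof}
Treat the tasks in order, and stop if the list of images ceases to be $C\theta/\rho$-bounded. At each step choose uniformly among the allowed proper extensions that preserve (i). By Lemma~\ref{lem:ext}(a),(b), these have total probability at least $\rho-\tO(n^{-\varepsilon})-O(C\theta/\rho)\ge\rho/2$.

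Let $S$ be a $(t-1)$-subspace. By Lemma~\ref{lem:ext}(c) and \eqref{eq:load} for the roots, the conditional expectations of the increments of the load at $S$ add up to at most $\mu=C'\theta n/\rho$, where $C'$ does not depend on $C$. Each increment is $O(v)$. By the Chernoff bound for adapted sums, the load exceeds $2\mu$ with probability at most $\exp(-\mu/O(v))$. Since $\mu\geq C'\sqrt n$, a union bound over $S$ shows that for $C=2C'$ the process succeeds with positive probability.
\end{proof}

\begin{lemma}\label{lem:conc}
Let the orbits be included in a random set $X\subseteq\Omega$ independently. Fix $R\le R'$, a set $\mathcal I$ of injective extensions, and a set of new $t$-subspaces. Let $F(X)$ be the probability that a random extension belongs to $\mathcal I$ and maps all these subspaces into $X$. With probability at least $1-\exp(-n^{1/3})$, the value $F(X)$ differs from its mean by at most $n^{-1/4}$.
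\end{lemma}

\begin{proof}
The decision about $\omega$ changes $F$ by at most the probability $c_\omega$ that a new $t$-subspace is mapped into $\omega$. We have $\sum c_\omega=O(1)$, and $c_\omega=O(v/n)$ by Lemma~\ref{lem:ext}(b). So $\sum c_\omega^2=O(v/n)$, and McDiarmid's inequality applies.
\end{proof}

\subsection{Almost complete tilings}
We need the following theorem of Ehard, Glock and Joos \cite[Theorem~1.2]{EGJ}.
\begin{enumerate}
\item[(F4)] Let $0<\sigma<1$, $s\ge2$ and $\eta=\sigma/(50s^2)$, and let $\Gamma$ be sufficiently large. Let $\cH$ be an $s$-uniform hypergraph with degrees at most $\Gamma$, codegrees at most $\Gamma^{1-\sigma}$, and at most $\exp(\Gamma^{\eta^2})$ edges. Let at most $\exp(\Gamma^{\eta^2})$ nonnegative weight functions $w$ on the edges be given, each with $w(\cH)\ge\Gamma^{1+\sigma}\max w$. Then some matching has weight $(1\pm\Gamma^{-\eta})w(\cH)/\Gamma$ for all of them.
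\end{enumerate}

\begin{lemma}\label{lem:nibble}
There is a constant $0<\gamma\le\varepsilon$ with the following property. Let $\Omega''\subseteq\Omega'$ be such that $\Omega\setminus\Omega''$ is $1/v$-bounded. Let some tiles be forbidden, with at most $v$ of them covering any one orbit. Then there are disjoint tiles inside $\Omega''$, none of them forbidden, such that the uncovered part of $\Omega''$ is $n^{-\gamma}$-bounded.
\end{lemma}

\begin{proof}
Call a subspace \emph{good} if its $t$-subspaces belong to distinct orbits in $\Omega''$. Let $T$ lie in $\Omega''$ and put $\kappa=\gauss{v-t}{k-t}$, which is of order $n^{k-t}$. By Lemma~\ref{lem:ext}(a),(b), $T$ lies in $(1-e_T)\kappa$ good $k$-subspaces, where $e_T=O(1/v)$. Similarly, the number $u_T$ of good $(k+t)$-subspaces through $T$ is of order $n^k$. For such a subspace $U$, (F1) gives unique rational numbers with $T=\sum_{E\le U}c_{U,T}(E)\,\delta E$. For good $E$ put
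\[
x(E)=\frac1\kappa+\sum_{U\ge E\text{ good}}\ \sum_{T\le U}\frac{e_T}{u_T}\,c_{U,T}(E).
\]
Then $x$ is $G$-invariant, and $\sum_{E\ge T}x(E)=(1-e_T)+e_T=1$. There are $O(n^t)$ spaces $U\ge E$, so $x(E)=(1+O(1/v))/\kappa$.

Keep each good tile $E^G$ independently with probability $\kappa x(E)/2$, and delete the forbidden ones. The good tiles covering $\omega$ correspond bijectively to the good $k$-subspaces through $T_\omega$. By the Chernoff bound we get a hypergraph $\cH$ on $\Omega''$ with all degrees $\kappa/2\pm\kappa^{2/3}$. Its codegrees are $O(v\kappa/n)$ by Lemma~\ref{lem:ext}(b). Add a private vertex to each edge, so that different tiles give different edges.

Apply (F4) with $s=r+1$, $\sigma=1/(2k)$ and $\Gamma=\kappa/2+\kappa^{2/3}$. For each $(t-1)$-subspace $S$, let the weight $w_S$ of a tile be the load at $S$ of the orbits it covers. Then $\max w_S=O(v)$ and
\[
w_S(\cH)=(1-O(\kappa^{-1/3}))\,\Gamma\ld_{\Omega''}(S),
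\]
where $\ld_{\Omega''}(S)$ is of order $n$. As $\Gamma^\sigma\le\sqrt n$, the hypotheses hold. The resulting matching leaves load $O(n^{1-\eta})$ at $S$. Take $\gamma=\min(\eta/2,\varepsilon)$.
\end{proof}

\subsection{The reserve}
Put $d=k(r+1)^3$. Fix $\alpha>0$ with $2r\alpha<\gamma$ and $\alpha\gauss dt\le1/5$, and let
\[
p=n^{-\alpha}.
\]
For $X\subseteq\Omega'$, an \emph{$X$-cover} of a $t$-subspace $T$ is a $k$-subspace $E\ge T$ whose $t$-subspaces belong to distinct orbits and, except possibly for $T$, all lie in $X$.

\begin{lemma}\label{lem:reserve}
There is a $2p$-bounded set $X\subseteq\Omega'$ with the following properties.
\begin{enumerate}
\item[(a)] For every $t$-subspace $T$, a random extension from $T$ to a $k$-space gives an $X$-cover of $T$ with probability at least $p^{r-1}/2$.
\item[(b)] There are $X$-covers $E_\omega$ of $T_\omega$, for $\omega\in\Omega\setminus X$, whose list is $\tO(1)$-bounded.
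\end{enumerate}
\end{lemma}

\begin{proof}
Include each orbit of $\Omega'$ in $X$ independently with probability $p$. We apply Lemma~\ref{lem:conc} to all subspaces of dimension $t-1$ and $t$, noting that $p^{r-1}\ge n^{-1/5}$. Extending $(t-1)$-subspaces by one vector shows that $X$ is $2p$-bounded. The mean of the probability in (a) is $(1-o(1))p^{r-1}$ by Lemma~\ref{lem:ext}, which gives (a). Extending $(t-1)$-subspaces properly to $k$-spaces shows that each of them lies in $O(p^{r-1}n^{k-t+1})$ subspaces that are $X$-covers of some $t$-subspace.

Fix such an $X$. Choose each $E_\omega$ independently and uniformly among the $X$-covers of $T_\omega$. By (a), each choice has probability $O(p^{1-r}n^{t-k})$. A given $k$-subspace contains $T_\omega^g$ for $O(v)$ pairs $(\omega,g)$. So the expected load at each $(t-1)$-subspace is $O(vn)$, and (b) follows from the Chernoff bound.
\end{proof}

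\section{A sparse set of generators}\label{sec:generators}

Fix $X$ and the $E_\omega$ as in Lemma~\ref{lem:reserve}, and put $\Lambda_X=\Lambda\cap\Z^X$. Define a homomorphism $s\colon\Z^\Omega\to\Z^X$ by
\[
s(\omega)=\omega\quad(\omega\in X),\qquad s(\omega)=\omega-\partial E_\omega\quad(\omega\notin X).
\]
Then $s(\Lambda)=\Lambda_X$. The \emph{bundle} of a $k$-subspace $Q$ is the list consisting of $Q$ and of one copy of $E_{T^G}$ for each $t$-subspace $T\le Q$ not lying in $X$. Thus $s(\partial Q)$ is a signed sum of the vectors $\partial E$ over the bundle of $Q$.

Our aim is to generate $\Lambda_X$ with small load. No description of $\Lambda$ will be needed. Instead we use the following differencing identity.

\begin{lemma}\label{lem:cube}
Let $Y_1,\dots,Y_m$ be $t$-subspaces of $R$, and let $R'=R\oplus R/Y_1\oplus\dots\oplus R/Y_m$. For $I\subseteq\{1,\dots,m\}$ define $\tau_I\colon R\to R'$ by $\tau_I(x)=(x,x_1,\dots,x_m)$, where $x_i=x+Y_i$ for $i\in I$ and $x_i=0$ otherwise. Then
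\begin{enumerate}
\item[(a)] $\tau_IU\cap R\le U\cap Y_i$ for all $U\le R$ and $i\in I$;
\item[(b)] $\sum_I(-1)^{\#I}\tau_IY_i=0$ as a formal sum of subspaces, for each $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is immediate. For (b), the maps $\tau_I$ and $\tau_{I\cup\{i\}}$ agree on $Y_i$.
\end{proof}

\begin{lemma}\label{lem:generators}
There is a list $\cQ$ of $k$-subspaces whose bundles together are $\tO(\sqrt p)$-bounded, such that $\Lambda_X$ is generated by $\Delta\Z^X$ and the vectors $s(\partial Q)$ with $Q\in\cQ$.
\end{lemma}

\begin{proof}
We build $\cQ$ in rounds. Let $M\le\Lambda_X$ always denote the group generated by $\Delta\Z^X$ and the vectors chosen so far. Let $2^b$ be its index at the start of a round. By \eqref{eq:load},
\begin{equation}\label{eq:b}
b\le\#X\cdot\log_2\Delta=O(pn^t/\#G).
\end{equation}
We show that one round adds an $O(\sqrt p)$-bounded list of bundles and replaces $b$ by $\tO(\sqrt p\,b)\le b/2$. After $O(v)$ rounds we then have $b<1$, which means $M=\Lambda_X$.

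\emph{Step 1: the greedy choice.} Call a $(t-1)$-subspace \emph{full} if the bundles chosen in this round have load at least $\sqrt p\,n$ at it. Call a $t$-subspace $T\in\omega$ \emph{blocked} if $T$ contains a full subspace, or if $\omega\notin X$ and $E_\omega$ contains one. As long as there is a $Q$ with no blocked $t$-subspace and with $s(\partial Q)\notin M$, add it to $\cQ$. All loads stay below $\sqrt p\,n+O(v)$, and the round ends after at most $b$ steps. The rest of the proof estimates the index at that time.

Each step adds $O(\#G)$ to the sum of the loads. So the final number $h$ of full subspaces satisfies
\begin{equation}\label{eq:h}
hn=O(b\,\#G/\sqrt p).
\end{equation}
By Lemma~\ref{lem:reserve}(b), there are $\tO(hn)$ blocked $t$-subspaces.

\emph{Step 2: cores.} Let $\cB_t$ be the set of blocked $t$-subspaces. For $i=t-1,\dots,0$, let $\cB_i$ be the set of $i$-subspaces contained in at least $n/v$ members of $\cB_{i+1}$, and put $\cB=\bigcup_i\cB_i$. These sets are $G$-invariant, and double counting gives $\#\cB_i=\tO(hn^{1+i-t})$. By \eqref{eq:b} and \eqref{eq:h} we have $\#\cB_0=\tO(\sqrt p)<1$, so $0\notin\cB$.

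For $U\le V$, let $\core U$ be the span of the minimal members of $\cB$ contained in $U$. A subspace with zero core contains no blocked subspace. Therefore
\begin{equation}\label{eq:core0}
\core Q=0\quad\Longrightarrow\quad s(\partial Q)\in M.
\end{equation}
There are $\tO(hn)$ subspaces of dimension $t$ with nonzero core. Only $\tO(phn)$ of them lie in $X$. This follows from \eqref{eq:load}, because each of these contains a member of some $\cB_i$ with $i<t$ or a full subspace.

Call an extension $\iota\colon R'\to V$ \emph{generic} if it is injective and, for all $U\le R'$, the relation $\iota U\in\cB$ implies $U\cap R\in\cB$. Adding a random vector to a subspace outside $\cB$ gives a member of $\cB$ with probability $O(1/v)$. So a random extension is generic with probability $1-O(1/v)$. If $\iota$ is generic, then every minimal member of $\cB$ in $\iota R'$ lies in $R$, and so
\begin{equation}\label{eq:generic}
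\core\iota U=\core(U\cap R)\qquad(U\le R').
\end{equation}

\emph{Step 3: an auxiliary reserve.} Let $X_1$ be the union of $X$ and a new random subset of $\Omega$ of density $p$. This set is used only for the estimate. By Markov's inequality and Lemma~\ref{lem:conc} we can fix $X_1$ such that
\begin{enumerate}
\item[(i)] only $\tO(phn)$ subspaces of dimension $t$ with nonzero core lie in $X_1$;
\item[(ii)] for all $R\le R'$ with $\dim R'\le d$, some generic extension maps all new $t$-subspaces into $X_1$.
\end{enumerate}
For (ii), the mean in Lemma~\ref{lem:conc} is at least $n^{-1/5}/2$ by the choice of $\alpha$.

By (ii), for each $\omega\notin X_1$ there is a $k$-subspace $E'_\omega\ge T_\omega$ with the same core as $T_\omega$ whose other $t$-subspaces lie in $X_1$. Define $s_1\colon\Z^\Omega\to\Z^{X_1}$ like $s$, using $X_1$ and the $E'_\omega$. For $0\le j\le k$, let $\Lambda_j$ be generated by the vectors $\partial Q$ for which all $t$-subspaces of $Q$ lie in $X_1$ and $\dim\core Q\le j$. We claim that
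\begin{equation}\label{eq:level}
s_1(\partial Q)\in\Lambda_{\dim\core Q}\qquad\text{for every $k$-subspace $Q$.}
\end{equation}
For each $t$-subspace $T\le Q$ not lying in $X_1$, write $T=T_\omega^g$ and put $E'_T=(E'_\omega)^g$. Let $\Phi=Q-\sum_TE'_T$. Then $\partial\Phi=s_1(\partial Q)$, and all terms of $\Phi$ have their core in $\core Q$. The $t$-subspaces $Y_1,\dots,Y_m$ occurring in $\delta\Phi$ lie in $X_1$, and $m\le r(r+1)$. Apply Lemma~\ref{lem:cube} to the span $R$ of the terms of $\Phi$. Then $\dim R'\le d$, so we can take $\iota$ from (ii). Lemma~\ref{lem:cube}(b) gives
\[
\partial\Phi=-\sum_{I\ne\emptyset}(-1)^{\#I}\,\partial(\iota\tau_I\Phi).
\]
Let $E$ be a term of $\Phi$ and $I\neq\emptyset$. By Lemma~\ref{lem:cube}(a), each $t$-subspace of $\tau_IE$ is new or is one of the $Y_i$. So all $t$-subspaces of $\iota\tau_IE$ lie in $X_1$. Moreover $\core\iota\tau_IE\le\core E$ by \eqref{eq:generic}. This proves \eqref{eq:level}.

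\emph{Step 4: for $j\ge1$, the group $\Lambda_j/\Lambda_{j-1}$ is generated by $\tO(phn/\#G)$ elements.} A linear map $\varphi\colon\GF(q)^d\to V$ defines an extension $Q\oplus\GF(q)^d\to V$ for every $k$-subspace $Q$. Choosing maps at random, we find a set of $O(v)$ maps $\varphi$ such that for each $Q$ one of these extensions is generic.

Mark one point in each $G$-orbit on points. Let $\mathcal T$ be the set of $t$-subspaces that lie in $X_1$, have nonzero core, and contain a marked point. By \eqref{eq:stab}, each orbit in $\Omega$ has length at least $\#G/O(v)$. It has $O(v)$ members containing a marked point, since each point of $T_\omega$ is mapped to a marked point by at most $v$ group elements. So (i) gives $\#\mathcal T=\tO(phn/\#G)$. Let $\Psi\subseteq\Omega$ consist of the orbits of all $t$-subspaces of the spaces $T+\operatorname{im}\varphi$, where $T\in\mathcal T$ and $\varphi$ is one of the chosen maps. Then $\#\Psi=\tO(phn/\#G)$.

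Let $\partial Q$ be a generator of $\Lambda_j$ such that $S=\core Q$ has dimension $j$. Replacing $Q$ by an image under $G$, we may assume that $S$ contains a marked point. Apply Lemma~\ref{lem:cube} to $R=Q$, where $Y_1,\dots,Y_m$ are the $t$-subspaces of $Q$ that do \emph{not} contain $S$. Embed $\bigoplus_iQ/Y_i$ in $\GF(q)^d$, and let $\iota$ be a generic extension given by one of the maps $\varphi$. In the sum
\[
\sum_I(-1)^{\#I}\,\partial(\iota\tau_IQ)
\]
the contributions of the $Y_i$ cancel. Every other $t$-subspace $T$ of $Q$ contains $S$, so it belongs to $\mathcal T$, and $\iota\tau_IT\le T+\operatorname{im}\varphi$. Hence the sum lies in $\Z^\Psi$. For $i\in I$, the core of $\iota\tau_IQ$ is contained in $S\cap Y_i$ by \eqref{eq:generic}, so it has dimension less than $j$. Applying $s_1$ and \eqref{eq:level}, we get
\[
\partial Q=s_1(\partial Q)\in\Lambda_{j-1}+s_1(\Z^\Psi).
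\]
Thus $\Lambda_j/\Lambda_{j-1}$ is a subgroup of an abelian group with $\#\Psi$ generators, and so it needs at most $\#\Psi$ generators itself.

\emph{Step 5: the new index.} By \eqref{eq:level} we have $\Lambda_X=s_1(\Lambda_X)\le\Lambda_k\le\Lambda$, so $s(\Lambda_k)=\Lambda_X$. By \eqref{eq:core0}, $s(\Lambda_0)\le M$. Hence $\Lambda_X/M$ is a quotient of $\Lambda_k/\Lambda_0$. By Step~4 and \eqref{eq:h}, it is generated by $\tO(\sqrt p\,b)$ elements. Its exponent divides $\Delta$, so the logarithm of its order is $\tO(\sqrt p\,b)$.
\end{proof}

\begin{corollary}\label{cor:subset}
There are an $\tO(\sqrt p)$-bounded list $\mathcal L$ of $k$-subspaces and a nonnegative vector $\mathbf m\in\Z^\Omega$ with the following property. For each $X_0\subseteq X$ with $\one_{X_0}\in\Lambda$, some sublist $\mathcal L_0$ satisfies
\[
\sum_{E\in\mathcal L_0}\partial E=\mathbf m+\one_{X_0}.
\]
\end{corollary}

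\begin{proof}
By Lemma~\ref{lem:generators}, $\one_{X_0}=\sum_{Q\in\cQ}c_Q\,s(\partial Q)+\Delta\mathbf y$ with $0\le c_Q<\Delta$ and $\mathbf y\in\Z^X$. Necessarily
\[
|y_\omega|\le\beta_\omega:=1+\sum_{Q\in\cQ}|s(\partial Q)_\omega|,
\]
and $\beta_\omega$ does not depend on $X_0$. The list with $\beta_\omega$ copies of $T_\omega$ for each $\omega\in X$ is $\tO(\sqrt p)$-bounded. By Lemma~\ref{lem:greedy}, its entries extend to $(k+t)$-subspaces forming an $\tO(\sqrt p)$-bounded list. In each of them, (F1) expresses $\Delta\omega$ as a signed sum of $O(1)$ vectors $\partial E$.

Let $\mathcal L'$ be the list of these spaces $E$ together with the bundles of $\cQ$. Then every $\one_{X_0}\in\Lambda$ is a combination of the $\partial E$, $E\in\mathcal L'$, with coefficients in $\{-1,0,1\}$. Let $\mathcal L$ consist of two copies of $\mathcal L'$, and put $\mathbf m=\sum_{E\in\mathcal L'}\partial E$.
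\end{proof}

\section{The absorber}\label{sec:absorber}

We now turn the sums of Corollary~\ref{cor:subset} into tilings. The switches and connectors below are versions of the splitting and elimination steps of \cite{KSS,Keevash}. The routing network plays the role of the template in Montgomery's distributive absorption \cite{Montgomery}.

\begin{lemma}\label{lem:absorber}
There is an $\tO(\sqrt p)$-bounded set $A\subseteq\Omega'\setminus X$ such that $A\cup X_0$ is tileable for every $X_0\subseteq X$ with $\one_{X_0}\in\Lambda$. All these tilings can be taken from one family of tiles that covers each orbit $O(1)$ times.
\end{lemma}

\begin{proof}
We first describe the parts of $A$. We assume for now that the new $t$-subspaces used in them are mapped into pairwise distinct orbits in $\Omega'\setminus X$. This will be arranged at the end.

\emph{The trade.} Identify two $k$-spaces $E$ and $W$ with $\GF(q^k)$. Let $\cA$ and $\cA^*$ be the sets of graphs in $E\oplus W$ of the maps
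\[
x\mapsto\sum_{i<t}a_ix^{q^i}\qquad\text{and}\qquad x\mapsto x^{q^t}+\sum_{i<t}a_ix^{q^i}\qquad(a_i\in\GF(q^k)),
\]
respectively. These are a maximum rank distance code \cite{Delsarte} and one of its cosets. A nonzero map of the first kind has at most $q^{t-1}$ roots. By counting, every linear map from a $t$-subspace of $E$ to $W$ therefore extends to exactly one map of each kind. So $\cA$ and $\cA^*$ both partition the set of $t$-subspaces meeting $W$ trivially. We have $E\in\cA$. A map of the second kind has at most $q^t$ roots. So for each $t$-subspace $T\le E$, the member $B_T\in\cA^*$ through $T$ satisfies $B_T\cap E=T$.

\emph{Petals.} Let $T\in\omega$, and let $Q\ge T$ be a $k$-subspace of $V$ whose other $t$-subspaces belong to $r-1$ distinct orbits in $\Omega'\setminus X$. We call the set of these orbits a \emph{petal at $\omega$}, and keep $(Q,T)$ as part of its data. An extension from $T$ to a $k$-space produces a petal.

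\emph{Switches.} For a $k$-subspace $E\le V$, take an extension from $E$ to $E\oplus W$ with $\cE=\cA\cup\cA^*$. The \emph{switch} at $E$ is the set of orbits of the new $t$-subspaces in members of $\cE$. It contains $r$ disjoint petals, given by the pairs $(B_T,T)$. It is tiled by $\cA\setminus\{E\}$; we call this state \emph{closed}. The members of $\cA^*$ other than the $B_T$ tile the switch without its petals; we call this state \emph{open}.

\emph{Connectors.} Let $P_1,P_2$ be disjoint petals at the same orbit. We construct a set $C$ such that $C\cup P_1$ and $C\cup P_2$ are both tileable. After applying an element of $G$, the petals come from pairs $(Q_1,T)$ and $(Q_2,T)$. Since they are disjoint, $Q_1\cap Q_2=T$.

In an abstract space $R'=E\oplus W_1\oplus W_2$, take copies $\cA_i,\cA_i^*$ of the trade in $E\oplus W_i$ for $i=1,2$. Let $B_i\in\cA_i^*$ pass through a fixed $t$-subspace of $E$. As $B_i$ meets $E$ only in that subspace,
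\[
\dim(B_1\cap B_2)=t\qquad\text{and}\qquad(B_1+B_2)\cap(E\oplus W_i)=B_i.
\]
Identify $B_1+B_2$ with $R=Q_1+Q_2$ so that $B_i=Q_i$. With $\cE$ the union of the four families, this is a task with roots $Q_1,Q_2$. Let $C$ be the set of orbits of the new $t$-subspaces in members of $\cE$. The families $\cA_1^*\cup(\cA_2\setminus\{E\})$ and $\cA_2^*\cup(\cA_1\setminus\{E\})$ partition the same set of $t$-subspaces. Removing $B_1$ from the first gives a tiling of $C\cup P_2$. Removing $B_2$ from the second gives a tiling of $C\cup P_1$. We say that the connector \emph{takes} $P_2$ or $P_1$, respectively.

\emph{Forks.} Let $P_1,\dots,P_a$, with $1\le a\le3$, be disjoint petals at the orbit of a $t$-subspace $T\le E$. We construct a set $F$ such that $F\cup P_j$ is tileable for each $j$. Take $a$ switches at $E$, and denote their petals by $P^i_{T'}$ for $T'\le E$. Join $P^i_T$ and $P_i$ by a connector for each $i$. For each $T'\ne T$ and $i<a$, join $P^i_{T'}$ and $P^{i+1}_{T'}$ by a connector. Let $F$ be the union of these switches and connectors.

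To \emph{take} $P_j$, close switch $j$ and open the others. The connectors of the first kind take $P_j$ and the petals $P^i_T$ with $i\ne j$. A connector of the second kind takes $P^i_{T'}$ if $i<j$, and $P^{i+1}_{T'}$ otherwise. This tiles $F\cup P_j$.

\emph{The network.} Place a switch at each entry of the list $\mathcal L$ from Corollary~\ref{cor:subset}. Fix $\omega\in\Omega$, and let $P_{0,0},\dots,P_{0,\nu-1}$ be the petals at $\omega$ of these switches. If $\nu>0$, choose $1\le e=O(v)$ with $2^e\ge\nu$, and consider nodes $(i,j)$ for $0\le i\le e$ and $0\le j<\nu$. For each node with $i\ge1$ create a new petal $P_{i,j}$ at $\omega$, except when $i=e$ and $j<m_\omega$. Give each node with $i\ge1$ a fork on those of the petals
\[
P_{i-1,j},\qquad P_{i-1,j+2^{i-1}},\qquad P_{i,j}
\]
that exist. For the petal and the fork of $(i,j)$, use the pair $T\le E$ with $E\in\mathcal L$ that gave rise to $P_{0,j}$. Let $A$ be the union of the switches at $\mathcal L$ and of all these petals and forks, over all $\omega$.

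Given $X_0$, open the switches at $\mathcal L_0$ and close those at the other entries of $\mathcal L$. At $\omega$ this leaves petals $P_{0,j_0},\dots,P_{0,j_{a-1}}$ uncovered, where $j_0<\dots<j_{a-1}$. Here $a=m_\omega+1$ if $\omega\in X_0$, and $a=m_\omega$ otherwise. For $0\le u<a$, let path $u$ consist of the nodes
\[
\bigl(i,\ u+2^i\lfloor(j_u-u)/2^i\rfloor\bigr),\qquad0\le i\le e.
\]
It runs from $(0,j_u)$ to $(e,u)$, and in step $i$ its second coordinate decreases by $0$ or $2^{i-1}$. The paths are disjoint, because $j_u-u$ is nondecreasing in $u$. Let each fork on a path take the petal of the preceding node, and let every other fork take the petal of its own node. If $\omega\notin X_0$, all petals $P_{i,j}$ are now covered exactly once. If $\omega\in X_0$, only $P_{e,m_\omega}$ is left, and $P_{e,m_\omega}\cup\{\omega\}$ is covered by a tile. So $A\cup X_0$ is tileable. Each petal meets at most three connectors, which gives the last assertion of the lemma.

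\emph{The embedding.} Apply Lemma~\ref{lem:greedy} twice with $\rho=1$ and $\theta=\tO(\sqrt p)$. The first application has $Z=(\Omega\setminus\Omega')\cup X$. It produces all switches, including those in forks, and the petals $P_{i,j}$ with $i\ge1$. Each entry of $\mathcal L$ accounts for $O(v)$ roots, so the roots and the images are $\tO(\sqrt p)$-bounded. The second application produces all connectors, with the orbits used so far added to $Z$. Up to the action of $G$, its roots are images from the first application, each used $O(1)$ times. Hence all new orbits are distinct, and $A$ is $\tO(\sqrt p)$-bounded.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:km}]
Take $X$ and $A$ as above. Apply Lemma~\ref{lem:nibble} once to $\Omega'\setminus(X\cup A)$ and then $\lambda-1$ times to $\Omega'$. Each time, forbid the tiles already chosen and the family from Lemma~\ref{lem:absorber}. The uncovered orbits of the $\lambda$ applications form a $\lambda n^{-\gamma}$-bounded list.

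For each entry $\omega$ of this list, consider the task of extending $T_\omega$ to a $k$-space. Allow the $X$-covers whose tiles have been neither chosen nor forbidden. Only $O(1)$ tiles are excluded for each task, so by Lemma~\ref{lem:reserve}(a) we can take $\rho=p^{r-1}/4$. Since $2r\alpha<\gamma$, Lemma~\ref{lem:greedy} applies. It covers each entry by a tile whose other $r-1$ orbits lie in $X$, and these $(r-1)$-sets are pairwise disjoint. In particular, the new tiles are distinct.

Let $X_0\subseteq X$ be the complement of these $(r-1)$-sets. The vectors $\partial E$ of all tiles chosen so far add up to $\lambda\one_{\Omega'}-\one_A-\one_{X_0}$. We have $\lambda\one_{\Omega'}\in\Lambda$ by assumption, and $\one_A\in\Lambda$ by Lemma~\ref{lem:absorber} applied to the empty set. Hence $\one_{X_0}\in\Lambda$, and a tiling of $A\cup X_0$ completes the design.
\end{proof}

\section{Singer cycles}\label{sec:singer}

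Let $K$ be the cokernel of $\delta$ on $V$ over $\Z$. It is finite by (F1), and $\Z^\Omega/\Lambda$ is a quotient of $K$.

\begin{lemma}\label{lem:coprime}
Let $t$-$(v,k,\lambda)_q$ be admissible and $v$ sufficiently large. Let $G$ be an $\varepsilon$-tame group whose orbits on $t$-subspaces are all regular and whose order is coprime to $q[k][k-1]\cdots[k-t+1]$. Then there is a $G$-invariant $t$-$(v,k,\lambda)_q$ design.
\end{lemma}

\begin{proof}
Passing to orbits in (F2) gives $\#G\cdot\lambda\one_\Omega\in\Lambda$. By (F3), every prime divisor of $\#K$ divides $q[k]\cdots[k-t+1]$. So $\#G$ is coprime to $\#K$, and $\lambda\one_\Omega\in\Lambda$. Apply Theorem~\ref{thm:km} with $\Omega'=\Omega$.
\end{proof}

For the trivial group, this is the existence theorem of \cite{KSS}.

\begin{proof}[Proof of Theorem~\ref{thm:singer}]
A subspace fixed by $x\mapsto cx$ is a vector space over the field generated by $c$ over $\GF(q)$. So all orbits of $C_v$ on $t$-subspaces are regular if $\gcd(v,t)=1$. We also use $\gcd([a],[b])=[\gcd(a,b)]$.

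(b) Since $t$ divides $k(k-1)\cdots(k-t+1)$, we have $\gcd(v,t)=1$. So Lemma~\ref{lem:coprime} applies to $C_v$.

(c) For a large prime $v$, the order $v[v]$ of $N_v$ satisfies the coprimality condition. A nontrivial stabilizer of a $t$-subspace $T$ meets $C_v$ trivially. So it has order $v$ and contains a map $x\mapsto cx^q$. As $v$ does not divide $\#\PGL(t,q)$, this map is a scalar $\mu$ on $T$. But $cx^q=\mu x$ has at most $q<q^t$ solutions. Hence all orbits are regular, and Lemma~\ref{lem:coprime} gives an $N_v$-invariant design. For an odd prime $v$, the group $N_v$ is maximal in $\PGL(V)$; this follows from \cite{Kantor80}, see also \cite{BEOVW}. The design does not contain all $k$-subspaces, so its stabilizer is $N_v$.

(a) We first recall the admissible dimensions. We need $[k-1]\mid[v-1]$, that is, $k-1\mid v-1$. We also need $[k]\mid[v][v-1]$. This gives $[k]=[a][b]$ with $a=\gcd(k,v)$ and $b=\gcd(k,v-1)$. Since $ab\mid k$, and $[a][b]<[ab]$ for $a,b>1$, it follows that $k\mid v$ or $k\mid v-1$. Thus $v\equiv1$ or $k\pmod{k(k-1)}$. The first case is covered by (b).

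Let $v\equiv k\pmod{k(k-1)}$ and $G=C_v$. Take the members of the spread $\{c\GF(q^k): c\neq0\}$ as blocks, and let $\Omega'$ be the set of orbits of the lines ($2$-subspaces) not covered by them. Only $O(1)$ orbits are omitted. A line with nontrivial stabilizer has the form $c\GF(q^2)$ with $v$ even. Then $k$ is even, and the line is covered. So the orbits in $\Omega'$ are regular, and
\[
\#\Omega'=\frac{[v-1]-[k-1]}{[2]}=\frac{q^{k-1}[v-k]}{[2]}.
\]
The numbers $[k]$ and $[k-1]$ are coprime and both divide $[v-k]$. So $r=[k][k-1]/[2]$ divides $\#\Omega'$.

By (F2), $[v]\one_{\Omega'}\in\Lambda$. It remains to show that $\one_{\Omega'}$ has trivial image in the $\ell$-part of $\Z^\Omega/\Lambda$ for each prime $\ell\mid[v]$. Such a prime does not divide $q[k-1]$. By (F3), the $\ell$-part $K_\ell$ of $K$ is therefore cyclic. The perfect group $\SL(V)$ acts trivially on a cyclic group and is transitive on lines. So all lines have the same image $x\in K_\ell$, and any $k$-subspace shows that $rx=0$. The class in question is the image of $\#\Omega'\cdot x=0$. Hence $\one_{\Omega'}\in\Lambda$, and Theorem~\ref{thm:km} supplies the remaining blocks.
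\end{proof}

\begin{corollary}\label{cor:allt}
For every prime power $q$, every $t\ge2$ and every prime $k>t$, there are infinitely many $v$ for which an $N_v$-invariant $t$-$(v,k,1)_q$ design exists.
\end{corollary}

\begin{proof}
By Dirichlet's theorem there are infinitely many primes $v$ with $v\equiv k\pmod{(k-1)!}$ and $v\equiv1\pmod k$. For admissibility, consider
\[
\gauss{v-i}{t-i}\Big/\gauss{k-i}{t-i}=\prod_{j=i}^{t-1}\frac{q^{v-j}-1}{q^{k-j}-1}
\]
as a rational function of $q$. For $a<k$, the $a$-th cyclotomic polynomial divides the $j$-th numerator if it divides the $j$-th denominator. The $k$-th one divides only the denominator with $j=0$, and it divides the numerator with $j=1$. So the quotient is a polynomial with integer coefficients, and Theorem~\ref{thm:singer}(c) applies.
\end{proof}

For $t\ge3$ we leave open the existence of cyclic designs in the dimensions not covered by Theorem~\ref{thm:singer}(b). There, short block orbits may be needed.

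\section{Automorphisms of order $3$}\label{sec:o3}

In this section $q=2$, $t=2$, $k=3$ and $\lambda=1$.

\begin{proof}[Proof of Theorem~\ref{thm:o3}]
The necessity of \eqref{eq:kkw} is proved in \cite[Section~3]{KKW}. Assume \eqref{eq:kkw}, and let $G$ be generated by an element of type $A_{v,f}$. Then $G$ is $\varepsilon/2$-tame. We have $V=U\oplus F$, where $F$ is the fixed space and the point orbits in $U$ form a spread of $\nu=(2^{v-f}-1)/3$ lines. The lines fixed by $G$ are these \emph{orbit lines} and the lines of $F$.

\emph{The fixed blocks.} Since $f\equiv1,3\pmod6$ and $f$ is large, Theorem~\ref{thm:singer}(a) gives an $\STS_2(f)$ on $F$. Let $c\in\{0,1,2\}$ be the residue of $\nu$ modulo $3$. Then $c=0$ if and only if $f\equiv v\pmod3$. If $c\ne0$, then \eqref{eq:kkw} gives $\nu\ge(2^{f+3}-1)/3\ge2(2^f-1)$. As $2^f-1\equiv1\pmod3$, in both cases $\nu-c(2^f-1)$ is a nonnegative multiple of $3$. So we can assign a point $P_L\le F$ to each orbit line $L$ in such a way that each point $P\le F$ is used $b_P$ times, where
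\[
b_P\equiv\nu\pmod 3\qquad\text{and}\qquad b_P=O(1+2^{v-2f}).
\]
Add the planes $L+P_L$ as blocks. They meet each other and $F$ in at most a point.

Let $\Omega'$ be the set of orbits of the uncovered lines. These orbits are regular. Each point is on $O(2^f+2^{v-2f})=O(n^{1-\varepsilon})$ covered lines, so $\Omega\setminus\Omega'$ is $n^{-\varepsilon/2}$-bounded. Let $\deg P$ be the number of uncovered lines through a point $P$. It is divisible by $3$, because $3\mid2^{v-1}-1$ and each block through $P$ covers three lines through $P$. For $P\le F$ we even have
\[
\deg P=2^{v-1}-2^{f-1}-3b_P=3(2^{f-1}\nu-b_P)\equiv0\pmod9.
\]
Hence $\deg P/\#G_P\equiv0\pmod3$ for every point $P$.

\emph{The lattice condition.} By (F2), $3\cdot\one_{\Omega'}\in\Lambda$. Let $L$ be a line in a $5$-space, and give each plane of that space the weight $24$, $-4$ or $3$ according as it meets $L$ in dimension $2$, $1$ or $0$. The seven planes through a line $L'$ then have total weight $168$ if $L'=L$. The total is $24-6\cdot4=0$ if $L'$ meets $L$ in a point, and $-3\cdot4+4\cdot3=0$ otherwise. So the exponent of $\Z^\Omega/\Lambda$ divides $168$, which is not divisible by $9$. It therefore suffices to show that every homomorphism $\psi\colon\Z^\Omega/\Lambda\to\GF(3)$ vanishes on $\one_{\Omega'}$.

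View $\psi$ as a $G$-invariant function on lines whose sum over every plane is zero. By (F3), the functions with zero sum over every plane form a space of dimension $[v]-1$. This space contains all functions
\[
L\mapsto\sum_{P\le L}\chi(P),
\]
where $\chi$ is a function on points. By (F3) for points and lines, only the constant functions $\chi$ give the zero function. Comparing dimensions, $\psi$ has this form, with $\chi$ unique up to a constant. For $g\in G$ the difference $\chi^g-\chi$ is then constant, and it vanishes on $F$. So $\chi$ is $G$-invariant. Summing over representatives $P$ of the point orbits, we obtain
\[
\psi(\one_{\Omega'})=\sum_P\chi(P)\,\frac{\deg P}{\#G_P}=0.
\]
Thus $\one_{\Omega'}\in\Lambda$, and Theorem~\ref{thm:km} completes the fixed blocks to a $G$-invariant $\STS_2(v)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BILR} J. Bamberg, F. Ihringer, J. Lansdown and G. Royle, \emph{The binary $q$-analogue of the Fano plane has a trivial automorphism group}, preprint, arXiv:1709.05145.

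\bibitem{BEOVW} M. Braun, T. Etzion, P. R. J. \"Osterg{\aa}rd, A. Vardy and A. Wassermann, \emph{Existence of $q$-analogs of Steiner systems}, Forum Math. Pi 4 (2016), e7.

\bibitem{BKL} M. Braun, A. Kerber and R. Laue, \emph{Systematic construction of $q$-analogs of $t$-$(v,k,\lambda)$-designs}, Des. Codes Cryptogr. 34 (2005), 55--70.

\bibitem{BKN} M. Braun, M. Kiermaier and A. Naki\'c, \emph{On the automorphism group of a binary $q$-analog of the Fano plane}, European J. Combin. 51 (2016), 443--457.

\bibitem{BGMNW} M. Buratti, M. Galici, A. Montinaro, A. Naki\'c and A. Wassermann, \emph{$\mathrm{EA}(q)$-additive Steiner $2$-designs}, arXiv:2511.01073.

\bibitem{BN} M. Buratti and A. Naki\'c, \emph{Designs over finite fields by difference methods}, arXiv:1808.06657.

\bibitem{BNW} M. Buratti, A. Naki\'c and A. Wassermann, \emph{Graph decompositions in projective geometries}, arXiv:1907.03194.

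\bibitem{DP} M. Delcourt and L. Postle, \emph{Refined absorption: a new proof of the existence conjecture}, arXiv:2402.17855.

\bibitem{Delsarte} P. Delsarte, \emph{Bilinear forms over a finite field, with applications to coding theory}, J. Combin. Theory Ser. A 25 (1978), 226--241.

\bibitem{EGJ} S. Ehard, S. Glock and F. Joos, \emph{Pseudorandom hypergraph matchings}, Combin. Probab. Comput. 29 (2020), 868--885.

\bibitem{FY} A. Frumkin and A. Yakir, \emph{Rank of inclusion matrices and modular representation theory}, Israel J. Math. 71 (1990), 309--320.

\bibitem{Kantor72} W. M. Kantor, \emph{On incidence matrices of finite projective and affine spaces}, Math. Z. 124 (1972), 315--318.

\bibitem{Kantor80} W. M. Kantor, \emph{Linear groups containing a Singer cycle}, J. Algebra 62 (1980), 232--234.

\bibitem{Keevash} P. Keevash, \emph{A short proof of the existence of designs}, arXiv:2411.18291.

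\bibitem{KSS} P. Keevash, A. Sah and M. Sawhney, \emph{The existence of subspace designs}, arXiv:2212.00870.

\bibitem{KKW} M. Kiermaier, S. Kurz and A. Wassermann, \emph{The order of the automorphism group of a binary $q$-analog of the Fano plane is at most two}, Des. Codes Cryptogr. 86 (2018), 239--250; arXiv:1605.03853.

\bibitem{KM} E. S. Kramer and D. M. Mesner, \emph{$t$-designs on hypergraphs}, Discrete Math. 15 (1976), 263--296.

\bibitem{Kurz} S. Kurz, \emph{Alpha-points of a putative binary $q$-analog of the Fano plane}, arXiv:2611.30333.

\bibitem{Montgomery} R. Montgomery, \emph{Spanning trees in random graphs}, Adv. Math. 356 (2019), 106793.

\bibitem{RCS} D. K. Ray-Chaudhuri and N. M. Singhi, \emph{$q$-Analogues of $t$-designs and their existence}, Linear Algebra Appl. 114/115 (1989), 57--68.

\bibitem{Thomas} S. Thomas, \emph{Designs over finite fields}, Geom. Dedicata 24 (1987), 237--242.

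\end{thebibliography}

\end{document}
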